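# Analysis of unfitted tensor-product de Rham complexes without stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unfitted mixed methods normally use ghost penalties, cell aggregation or extended constraints to control small cuts. We prove that on Cartesian background grids none of these is needed for stability. The tensor-product finite element de Rham complex, simply restricted to an arbitrary $C^1$ domain in two or three dimensions, admits commuting projections that are bounded independently of the mesh size and the cut position. Under a mild geometric condition, which also admits edges and corners, the bound is independent of the polynomial degree and extends to splines of any fixed smoothness. As a consequence, the plain Galerkin method with natural boundary conditions is quasi-optimal for the mixed Poisson problem and the Hodge Laplacian, and it has no spurious Maxwell eigenvalues. Counterexamples show that the result fails on general triangulations and at a narrow re-entrant corner.

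## 1. Introduction

The simplest unfitted discretization restricts the finite element spaces of a background mesh to the physical domain $\Omega$ and applies Galerkin's method. This idea underlies the finite cell method [20] and isogeometric analysis on trimmed patches. For coercive problems with natural boundary conditions it is quasi-optimal for every cut. For mixed problems, stability requires discrete Poincaré inequalities in the norms of $\Omega$, and these are not inherited from the background mesh.

Lehrenfeld, van Beeck and Voulis [18] consider this *restricted* method for the mixed Poisson problem on simplicial meshes. They prove unique solvability, but discard the method because its inf-sup constant can degenerate with the cut. Like [9], they instead impose the divergence constraint on the whole active mesh. This requires an extension of the source term and a post-processing of the scalar variable.

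Other remedies add ghost penalties [8], to the scalar variable in [21] and to the divergence coupling in [3, 15]. Di Pietro, Droniou and Nilsson [13] developed a ghost penalty theory for the whole de Rham complex, and Badia and Manyer [4] proposed multigrid solvers for complexes stabilized by aggregation. The analyses of these mixed methods treat a fixed polynomial degree. For unstabilized trimmed splines, instabilities were observed in [22] with weakly imposed essential conditions. We know of no earlier cut-independent stability theorem for the restricted complex itself.

### Main contributions

We show that on Cartesian grids the restricted complex is uniformly stable in every form degree.

- Theorem 2 provides bounded commuting projections onto the restricted spaces. No basis function is removed or constrained.
- The bounds are independent of the polynomial degree on a large class of domains. It includes all $C^1$ domains in the plane, and all $C^1$ domains in space whose boundary contains no axis-parallel segment along which the normal turns through a right angle.
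- With Raviart–Thomas elements on Cartesian grids, the restricted method of [18] is quasi-optimal in both variables, uniformly in the degree, on every $C^1$ domain (Theorem 8).
- All reciprocal Maxwell eigenvalues are approximated uniformly (Theorem 9).
- Neither the tensor-product structure nor the geometric hypothesis can be omitted (Theorem 11).

As in [18], we distinguish stability in exact arithmetic from the conditioning of linear systems. Our results concern the former, with exact integration and natural boundary conditions.

The starting point is that integration along a grid direction preserves tensor-product spaces. If it runs from the interior towards the boundary, it also stays in $\Omega$. Polynomial-preserving potential operators are a known route to degree-independent estimates on fitted meshes [5, 12]. The difficulty here is that the direction of integration must change along the boundary, while cutting off basis coefficients need not be stable in $L^2(\Omega)$. We overcome this with one-sided cut-off operators and an induction over closed subsets of the boundary.

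### Structure of the paper

Section 2 introduces the geometry and the spaces. The main theorem is stated in Section 3 and proved in Section 4. Section 5 derives the error estimates, and Section 6 gives the counterexamples. Two technical proofs are deferred to the appendices.

## 2. Preliminaries

### 2.1. Unfitted geometry and computational meshes

Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded Lipschitz domain with boundary $\Gamma$ and outer normal $\nu$. We write $N_\varepsilon(Z)$ for the open $\varepsilon$-neighborhood of a set $Z$, and $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\Gamma)>\delta\}$.

In each coordinate direction we take knots $(t_m)_{m\in\mathbb Z}$ with
$$h/\kappa\le t_{m+1}-t_m\le h,\qquad I_m=(t_m,t_{m+1}).$$
The knots may differ between directions. They define a grid of $\mathbb R^n$ with open cells $T$ and nodes $x_\mu$, $\mu\in\mathbb Z^n$. Nothing is assumed about how $\Gamma$ cuts the cells.

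A nonzero vector $s\in\{-1,0,1\}^n$ is called *outward at* $z\in\Gamma$ if there is $c>0$ such that, for all $x\in\Omega\cap B(z,c)$ and $0<t<c$,
$$x-ts_je_j\in\Omega\quad(1\le j\le n),\qquad B(x-ts,ct)\subset\Omega .\tag{2.1}$$
The set $\Gamma_s$ of such points is open in $\Gamma$, and on a compact subset of $\Gamma_s$ one value of $c$ suffices. For example, $e_j$ is outward wherever $\Omega$ is locally the region below a Lipschitz graph over the other coordinates. If $\Gamma$ is $C^1$ near $z$, then $s$ is outward at $z$ provided that $s_j\nu_j(z)>0$ whenever $s_j\ne0$.

**Assumption 1.** The sets $\Gamma_s$ cover $\Gamma$.

This holds for every $C^1$ domain, and for boxes, L-shaped domains and Fichera corners with axis-parallel faces. It also holds for polygons of any orientation with angles in $(\pi/2,3\pi/2)$, since two normals with positive inner product share a nonzero sign in some coordinate.

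Put $L_s=\operatorname{span}\{e_j:s_j=0\}$. The following condition is slightly stronger.

**Assumption 2.** For every nonempty compact $Z\subset\Gamma$ there are $z\in Z$ and $s$ such that the connected component of $z$ in $Z\cap(z+L_s)$ lies in $\Gamma_s$.

For a $C^1$ boundary in $\mathbb R^3$, we call a segment in $\Gamma$ *twisted* if it is parallel to one coordinate axis and contains two points whose normals are parallel to the second and the third axis, respectively.

**Lemma 1.** *Assumption 1 implies Assumption 2 in each of the following cases:*

1. *$n=2$;*
2. *$\Gamma$ contains no axis-parallel segment;*
3. *$\Omega$ is a polyhedron;*
4. *$n=3$, and $\Gamma$ is $C^1$ and contains no twisted segment.*

The proof is in Appendix A. Case 4 includes every convex $C^1$ domain, whose normal is constant along boundary segments.

### 2.2. Notation for finite element spaces

For integers $0\le r\le k$ let
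$$S^0=\{c\in C^r(\mathbb R):c|_{I_m}\in\mathcal P^{k+1}\text{ for all }m\},\qquad S^1=\{c':c\in S^0\}.$$
The space $V^\ell$ consists of the $\ell$-forms $\sum_{|\alpha|=\ell}v_\alpha\,dx_\alpha$, $\alpha\subset\{1,\dots,n\}$, where $v_\alpha$ is a tensor-product spline with factor $S^1$ in the variables $j\in\alpha$ and $S^0$ in the others. Then $\mathrm dV^\ell\subset V^{\ell+1}$.

For $r=0$ these are the tensor-product Lagrange, Nédélec, Raviart–Thomas and discontinuous spaces. For $r>0$ they are the spline forms of [7].

Each component space has a B-spline basis whose supports span at most $r+2$ cells per direction. The B-splines that are nonzero on a cell are linearly independent on every nonempty open subset of it [23]. This has two consequences.

- **(B1)** Every $v\in V^\ell|_\Omega$ has an extension in $V^\ell$ supported within distance $Ch$ of $\{x\in\Omega:v(x)\neq0\}$. Indeed, delete the B-splines that vanish on $\Omega$.
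- **(B2)** Suppose that, for each B-spline $N$, a form $v$ agrees on $\Omega\cap\operatorname{supp}N$ with some element of $V^\ell$. Then $v\in V^\ell|_\Omega$. Indeed, give $N$ the coefficient that it has in that element.

### 2.3. Notation for norms and constants

We write $\|\cdot\|_D$ for the $L^2(D)$ norm and omit $D=\Omega$, also in inner products. The space $H\Lambda^\ell$ of $\ell$-forms with $u,\mathrm du\in L^2(\Omega)$ carries the Hilbert norm
$$|||u|||^2=\|u\|^2+h^2\|\mathrm du\|^2 .$$
Forms of negative degree are zero.

Constants $C$, constants hidden in $\lesssim$, and thresholds in "$h$ small" depend on $\Omega$, $\kappa$, $r$ and on sets chosen independently of the grid. They do not depend on $h$, $k$ or the cut position. Constants $C_k$ may also depend on $k$.

### 2.4. Regularity and approximation

Let $\mathrm d^*$ be the $L^2(\Omega)$-adjoint of $\mathrm d$. For $u\in H\Lambda^\ell\cap\operatorname{dom}\mathrm d^*$,
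$$\|u\|_{H^\theta(\Omega)}\lesssim\|u\|+\|\mathrm du\|+\|\mathrm d^*u\|.\tag{2.2}$$
This holds with $\theta=\frac12$ on Lipschitz domains [11, 19], and with $\theta=1$ on convex or $C^{1,1}$ domains [1]. We fix such a $\theta$.

The harmonic forms are a finite-dimensional space representing the cohomology. On $X=\{u\in H\Lambda^\ell:u\perp\ker\mathrm d\}$ we have $\mathrm d^*u=0$ and $\|u\|\lesssim\|\mathrm du\|$, see [2].

For $0\le\vartheta\le1$ and $u\in H\Lambda^\ell\cap H^\vartheta(\Omega)$,
$$\inf_{v\in V^\ell}|||u-v|||\lesssim h^\vartheta\|u\|_{H^\vartheta(\Omega)}+h\|\mathrm du\|.\tag{2.3}$$
To see this, extend $u$ to $H^\vartheta(\mathbb R^n)$. Approximate each component by B-splines with simple knots, of degree $r+1$ in the factors $S^0$ and degree $r$ in the factors $S^1$, using local means as coefficients. This approximation $v$ reproduces constants and does not depend on $k$. With the cellwise gradient, it satisfies $\|u-v\|+h\|\nabla v\|\lesssim h^\vartheta\|u\|_{H^\vartheta}$ for $\vartheta=0,1$, and interpolation gives the other values.

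## 3. The restricted complex

The discrete spaces are
$$V_h^\ell:=V^\ell|_\Omega\subset H\Lambda^\ell .$$

**Theorem 2 (Commuting projections).** *Consider one of the following cases:*

- *(a) Assumption 2 holds, $r\ge0$ is arbitrary, and $0\le\ell\le n$;*
- *(b) Assumption 1 holds, $r=0$, and $\ell\in\{n-1,n\}$;*
- *(c) $\Gamma$ is $C^1$, $r=0$, and $0\le\ell\le n$.*

*There are $h_0,C>0$ such that, on every grid with $h\le h_0$, there exist linear projections $\pi^\ell$ of $H\Lambda^\ell$ onto $V_h^\ell$ with*
$$\mathrm d\pi^\ell=\pi^{\ell+1}\mathrm d,\qquad|||\pi^\ell u|||\le C\,|||u||| .$$
*In cases (a) and (b), $h_0$ and $C$ depend only on $\Omega$, $\kappa$ and $r$. In case (c) they may also depend on $k$.*

We usually drop the index $\ell$. Since $\pi$ is a projection,
$$|||u-\pi u|||\le(1+C)\inf_{v_h\in V_h^\ell}|||u-v_h|||.\tag{3.1}$$

**Remark 1.** Pullback by a bi-Lipschitz map commutes with $\mathrm d$ and is bounded in $L^2$. The theorem therefore carries over to mapped grids and trimmed isogeometric patches, with the assumptions imposed on the parameter domain.

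## 4. Stability analysis

The main step is to show that discrete forms supported in a boundary layer of width $O(h)$ form a uniformly exact complex. The projections then follow by an algebraic correction.

### 4.1. One-sided univariate operators

A linear operator $A$ on a space of functions on $\mathbb R$ is *forward of size $\gamma$* if
$$\|Ag\|_{(a,t)}\lesssim\gamma\,\|g\|_{(a-Ch,\,t)}\qquad\text{for all }a<t.\tag{4.1}$$
The right endpoint is the same on both sides and need not be a knot. *Backward* operators are defined by exchanging left and right. Every construction in this subsection has a backward version.

**Lemma 3 (One-sided partition of the identity).** *There are linear operators $\Theta_m:S^i\to S^i$, $i=0,1$, with $\sum_m\Theta_m=I$, such that $\Theta_mg$ depends only on $g|_{I_{m-1}\cup I_m}$ and vanishes outside $[t_m,t_{m+r+2}]$. They are forward of size $1$, and the commutator $c\mapsto(\Theta_mc)'-\Theta_m(c')$ is forward of size $h^{-1}$.*

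*Proof.* Appendix B constructs linear truncations $E_m:S^0\to S^0$ with $E_mc=c$ to the left of $t_m$ and $E_mc=0$ to the right of $t_{m+r+1}$. To the right of $t_m$, the function $E_mc$ depends only on $c|_{I_{m-1}}$, and
$$\|E_mc\|_{(t_m,\infty)}\lesssim\|c\|_{I_{m-1}},\qquad\|(E_mc)'\|_{(t_m,\infty)}\lesssim\|c'\|_{I_{m-1}}+h^{-1}\|c\|_{I_{m-1}}.\tag{4.2}$$

For $g\in S^1$ put $E_mg=(E_mc)'$, where $c$ is the antiderivative of $g$ with mean zero on $I_{m-1}$. Poincaré's inequality gives $\|E_mg\|_{(t_m,\infty)}\lesssim\|g\|_{I_{m-1}}$.

If $c\in S^0$ has mean $\bar c$ on $I_{m-1}$, then
$$(E_mc)'-E_m(c')=\bar c\,(E_m1)'.$$
This function vanishes to the left of $t_m$ and has norm $\lesssim h^{-1}\|c\|_{I_{m-1}}$. Hence $\Theta_m=E_{m+1}-E_m$ has all the stated properties. ∎

Next we define an averaging operator with a *lag* $0\le\zeta\lesssim h$. Let $N_m\in S^0$ be the B-spline of degree $r+1$ with simple knots $t_m,\dots,t_{m+r+2}$, so that $N_m\ge0$ and $\sum_mN_m=1$. For $c\in L^2_{\rm loc}(\mathbb R)$ set
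$$J^0c=\sum_m\Big(\frac1h\int_{t_m-\zeta-h}^{t_m-\zeta}c\Big)N_m .$$
For $g\in L^2_{\rm loc}(\mathbb R)$ with antiderivative $c$ set
$$J^1g=(J^0c)',\qquad bg=c-J^0c.$$
Both are independent of the constant of integration, and
$$(bg)'=g-J^1g,\qquad b(c')=c-J^0c.\tag{4.3}$$

The operator $J^i$ takes values in $S^i$, and $bS^1\subset S^0$. With $\zeta'=\zeta+(r+3)h$,
$$|J^ig(x)|\lesssim h^{-1}\int_{x-\zeta'}^{x-\zeta}|g|,\qquad|bg(x)|\le\int_{x-\zeta'}^x|g|.\tag{4.4}$$
Thus $J^0$ and $J^1$ are forward of size $1$, and $b$ is forward of size $h$.

### 4.2. Local potentials near the boundary

Fix a nonzero $s\in\{-1,0,1\}^n$. In the variable $x_j$ we use the backward operators if $s_j=-1$ and the forward operators otherwise. Let $\Theta_\mu$ be the tensor product of the operators $\Theta_{\mu_j}$, acting on the components of forms in $V^\ell$.

Let $J_j$ act on $v_\alpha$ in the variable $x_j$, by $J^1$ if $j\in\alpha$ and by $J^0$ otherwise. Let $b_j$ be the contraction $\iota_{e_j}$ followed by $b$ in the variable $x_j$. Then $J_j$ commutes with $\mathrm d$, and $b_j$ anticommutes with $dx_i\wedge\partial_i$ for $i\ne j$. By (4.3), $\mathrm db_j+b_j\mathrm d=I-J_j$.

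If $j_1<\dots<j_q$ are the indices with $s_j\neq0$, put
$$J_s=J_{j_1}\cdots J_{j_q},\qquad b_s=\sum_{i=1}^qJ_{j_1}\cdots J_{j_{i-1}}b_{j_i}.$$
These operators preserve the spline complex, and telescoping gives
$$\mathrm db_s+b_s\mathrm d=I-J_s.\tag{4.5}$$

An *$s$-operator of size $\gamma$* acts on components as a sum of boundedly many products of univariate operators, subject to two conditions:

- each factor acts in a variable with $s_j\ne0$, and is forward if $s_j=1$ and backward if $s_j=-1$;
- in each product, the sizes multiply to $\gamma$.

For example, $b_s$ is an $s$-operator of size $h$.

Choose $c_0$, depending only on $n$ and $r$, with two properties. First, $\Theta_\mu v$ is supported in $B(x_\mu,c_0h)$ and depends only on the values of $v$ there. Second, for lag zero, $J_sv(x)$ and $b_sv(x)$ depend only on $v$ in $B(x,c_0h)$. From now on,
$$\delta=4c_0h,\qquad W^\ell=\{v\in V_h^\ell:v=0\text{ on }\Omega_\delta\}.$$
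We write $T^+$ for a box around $T$ of diameter $\lesssim h$, which may grow from one occurrence to the next. These boxes have bounded overlap.

**Lemma 4.** *Let $K\subset\Gamma_s$ be compact. There are $\rho>0$ and a lag $\zeta$, equal to a fixed multiple of $h$, such that the following holds for small $h$ and all cells $T$ with $\operatorname{dist}(T,K)<\rho$.*

1. *If $A$ is an $s$-operator of size $\gamma$, $v\in V^\ell$, and $D\in\{\Omega,\Omega_\delta\}$, then*
$$\|Av\|_{T\cap D}\lesssim\gamma\|v\|_{T^+\cap D}.$$
2. *If $f\in V^\ell$ vanishes on $T^+\cap\Omega_\delta$ and $\mathrm df$ vanishes on $T^+\cap\Omega$, then $\mathrm db_sf=f$ on $T\cap\Omega$.*

*Proof.* Let (2.1) hold on $K$ with constant $c$. Take $\rho=c/4$ and $\zeta=2\delta/c$. For small $h$, all points used below lie in $N_{c/2}(K)$. There, the first property in (2.1) also holds for $\Omega_\delta$, as one sees by translating closed balls of radius $\delta$.

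For part 1 it suffices to treat one factor, say a forward operator in $x_j$, on an arbitrary box $R$ of diameter $\lesssim h$. Let $a$ be the lower end of $R$ in this direction. On a line parallel to $e_j$ that meets $R\cap D$, let $t$ be the supremum of $x_j$ over its intersection with $R\cap D$. The portion $a-Ch<x_j<t$ of the line lies in $D$. Apply (4.1), square, and integrate over the lines.

For part 2, let $x\in T\cap\Omega$. By (4.4), $J_sf(x)$ depends only on the values of $f$ at points
$$x-\sum_j\lambda_js_je_j,\qquad\zeta\le\lambda_j\le\zeta'.$$
By the first property in (2.1), such a point has the form $y-\zeta s$ with $y\in\Omega$. By the second, it lies in $\Omega$ at distance at least $c\zeta=2\delta$ from $\Gamma$. Thus $J_sf=0$ on $T\cap\Omega$. By part 1, also $b_s\mathrm df=0$ there. Now use (4.5). ∎

### 4.3. Exactness in the boundary layer

We will prove the following property.

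**(E$_\ell$)** For small $h$, every closed $f\in W^\ell$ equals $\mathrm dv$ for some $v\in W^{\ell-1}$ with $\|v\|\le Ch\|f\|$.

**Proposition 5.** *Under Assumption 2, (E$_\ell$) holds for all $\ell$, uniformly in $k$.*

*Proof.* Fix $\ell$, $\kappa$ and $r$. Call a compact set $Z\subset\Gamma$ *good* if there are $\varepsilon,h_0,C>0$ such that the conclusion of (E$_\ell$) holds on every grid with $h\le h_0$, for every $k\geq r$, and for every closed $f\in W^\ell$ that vanishes outside $N_\varepsilon(Z)$. The empty set is good. Since elements of $W^\ell$ are supported within distance $\delta$ of $\Gamma$, it suffices to show that $\Gamma$ is good.

*Step 1: a minimal bad set.* If a chain of compact sets has a good intersection $Z$, then one of its members lies in $N_{\varepsilon/2}(Z)$ and is therefore good. So if $\Gamma$ is not good, Zorn's lemma gives a minimal compact set $Z\subset\Gamma$ that is not good. It is nonempty. We obtain a contradiction by proving that $Z$ is good.

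*Step 2: a set that can be removed from $Z$.* Take $z$ and $s$ from Assumption 2, and write $x=(x',x'')\in L_s^\perp\times L_s$.

In the compact set $Y=\{x'':(z',x'')\in Z\}$, the component of $z''$ is the intersection of its relatively open and closed neighborhoods. By compactness, one such neighborhood $Y_0$ satisfies $\{z'\}\times Y_0\subset\Gamma_s$. Choose a bounded open neighborhood $O''$ of $Y_0$ in $L_s$ whose closure meets $Y$ only in $Y_0$.

For a sufficiently small open ball $O'$ around $z'$, the set $O=O'\times O''$ satisfies
$$K:=Z\cap\overline O\subset\Gamma_s,\qquad Z\cap(\overline{O'}\times\partial O'')=\emptyset .$$
If $L_s=\{0\}$, then $O$ is a ball and $\partial O''$ is empty.

The proper compact subset $Z_1=Z\setminus O$ is good, say with radius $\varepsilon_1$. Take $\rho$ and $\zeta$ from Lemma 4 for $K$. By compactness there is $\varepsilon>0$ such that
$$N_{3\varepsilon}(Z)\cap N_{3\varepsilon}(O)\subset N_{\rho/2}(K),\tag{4.6}$$
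$$N_{3\varepsilon}(Z)\cap(\overline{O'}\times\partial O'')=\emptyset,\tag{4.7}$$
$$N_{3\varepsilon}(Z)\cap N_{3\varepsilon}(\mathbb R^n\setminus O)\subset N_{\varepsilon_1}(Z_1).\tag{4.8}$$
None of these sets depends on the grid or on $k$.

*Step 3: a potential near $O$.* Let $f\in W^\ell$ be closed and vanish outside $N_\varepsilon(Z)$. Extend it by (B1) and set
$$M=\sum_{x_\mu\in O}\Theta_\mu,\qquad v=Mb_sf\in V^{\ell-1}.$$
For small $h$, the form $v$ is supported in $N_{2\varepsilon}(Z)\cap N_\varepsilon(O)$.

Let $T$ be a cell on which $v\ne0$. By (4.7), the box $T^+$ misses $\overline{O'}\times\partial O''$. The indicator function of $O$ on this box therefore does not depend on $x''$. In every direction with $s_j=0$, the sum defining $M$ on $T$ thus reduces to $\sum_m\Theta_m=I$.

It follows from Lemma 3 that, on $T$, the operator $M$ coincides with an $s$-operator of size $1$, and $\mathrm dM-M\mathrm d$ coincides with one of size $h^{-1}$.

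By (4.6), Lemma 4 applies to all cells near $T$. It gives
$$\|v\|_{T\cap D}\lesssim h\|f\|_{T^+\cap D}\qquad(D=\Omega,\ \Omega_\delta),$$
and
$$\|\mathrm dv\|_{T\cap\Omega}\lesssim\|\mathrm db_sf\|_{T^+\cap\Omega}+h^{-1}\|b_sf\|_{T^+\cap\Omega}\lesssim\|f\|_{T^+\cap\Omega}.$$
Hence $v|_\Omega\in W^{\ell-1}$ and $\|v\|\lesssim h\|f\|$. The remainder $f_1=(f-\mathrm dv)|_\Omega$ is a closed element of $W^\ell$ with $\|f_1\|\lesssim\|f\|$.

*Step 4: the support of the remainder.* The form $f_1$ vanishes outside $N_{2\varepsilon}(Z)$. Near a point of $\Omega\cap N_{2\varepsilon}(Z)$ outside $N_\varepsilon(\mathbb R^n\setminus O)$, the operator $M$ is the identity, and $\mathrm db_sf=f$ by (4.6) and Lemma 4. So $f_1$ vanishes there too.

By (4.8), $f_1$ vanishes outside $N_{\varepsilon_1}(Z_1)$. Since $Z_1$ is good, $f_1=\mathrm dv_1$ with $v_1\in W^{\ell-1}$ and $\|v_1\|\lesssim h\|f\|$. The potential $v+v_1$ shows that $Z$ is good. ∎

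### 4.4. Finite elements without Assumption 2

Along a twisted segment one may have to cut off in a direction in which $\Omega$ is not monotone. For $r=0$ this costs one derivative, which the integration recovers.

**Proposition 6.** *Let $r=0$. Under Assumption 1, (E$_n$) holds uniformly in $k$. If $\Gamma$ is $C^1$, then (E$_\ell$) holds for all $\ell$ with a constant $C_k$.*

*Proof.* Choose compact sets $K_s\subset\Gamma_s$ that cover $\Gamma$. The space $V^n$ has no continuity constraints. We can therefore split $f\in W^n$ cell by cell as $\sum_sf_s$, with $f_s$ supported within distance $Ch$ of $K_s$. By Lemma 4, $v=\sum_sb_sf_s$ satisfies (E$_n$).

Now let $\Gamma$ be $C^1$. By Lemma 1 and Proposition 5 we may assume $n=3$. A closed element of $W^0$ is a constant that vanishes on $\Omega_\delta$, so only $\ell=1,2$ remain. We glue local potentials as in the Čech–de Rham argument [6].

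*Step 1: local potentials.* Let $\sigma,\sigma',\tau$ range over the six vectors $\pm e_j$. Choose compact sets $K_\sigma\subset\{\sigma\cdot\nu>0\}$ that cover $\Gamma$. Take $\rho$ so small that Lemma 4 holds for all six sets and $\operatorname{dist}(K_\sigma,K_{-\sigma})>2\rho$. Choose smooth functions $\chi_\sigma$, supported in $N_{\rho/4}(K_\sigma)$, whose sum is one on a neighborhood $U$ of $\Gamma$.

Call $\sigma$ *available* on $T$ if $\operatorname{dist}(T,K_\sigma)<\rho/2$. For closed $f\in W^\ell$, extended to $V^\ell$, put
$$v_\sigma=b_\sigma f,\qquad w_{\sigma\tau}=b_\sigma(v_\sigma-v_\tau).$$
Let $\sigma,\sigma',\tau$ be available on $T$. Apply Lemma 4 near $T$ to $f$, then to $v_\sigma-v_\tau$, and then to $w_{\sigma\sigma'}+w_{\sigma'\tau}-w_{\sigma\tau}$. The last form has degree at most zero, so $b_\sigma$ annihilates it. We find that $v_\sigma$ and $w_{\sigma\tau}$ vanish on $T\cap\Omega_\delta$, and that on $T\cap\Omega$
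$$\mathrm dv_\sigma=f,\qquad\mathrm dw_{\sigma\tau}=v_\sigma-v_\tau,\qquad w_{\sigma\sigma'}+w_{\sigma'\tau}=w_{\sigma\tau}.\tag{4.9}$$
Moreover,
$$\|v_\sigma\|_{T\cap\Omega}+h^{-1}\|w_{\sigma\tau}\|_{T\cap\Omega}\lesssim h\|f\|_{T^+\cap\Omega}.\tag{4.10}$$

*Step 2: gluing.* On $[0,1]$ define
$$\mathsf Xc=\xi c+\frac{\xi(1-\xi)}{k+1}\,c' .$$
This operator preserves $\mathcal P^{k+1}$, with $\mathsf Xc(0)=0$ and $\mathsf Xc(1)=c(1)$.

To each knot assign the operator that equals $\mathsf X$ on the cell to its left, $I-\mathsf X$ on the cell to its right, and zero elsewhere. These operators preserve $S^0$ and sum to the identity. Denote their tensor products by $\mathsf X_\mu$, and put
$$M_\tau=\sum_\mu\chi_\tau(x_\mu)\mathsf X_\mu:V^0\to V^0.$$
On each cell, $M_\tau$ is a differential operator, and it vanishes unless $\tau$ is available. On cells in $U$ we have $\sum_\tau M_\tau=I$.

For cells with closure in $U$, define on $T\cap\Omega$
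$$v=v_\sigma-\mathrm d\sum_\tau M_\tau w_{\sigma\tau},$$
using any available $\sigma$. By (4.9), the result does not depend on $\sigma$ and satisfies $\mathrm dv=f$. It vanishes on $\Omega_\delta$, so we extend it by zero to the rest of $\Omega$. One $\sigma$ serves on the whole support of a B-spline near $\Gamma$. Hence (B2) gives $v\in W^{\ell-1}$.

For $\ell=1$ all $w_{\sigma\tau}$ vanish, and (4.10) finishes the proof. Let $\ell=2$.

*Step 3: the cut-off loses one derivative.* We have $w_{\sigma\sigma}=0$. If $\sigma\neq\tau$ are available on $T$, they belong to different axes. Lines parallel to either axis meet $T\cap\Omega$ in intervals of the form $(0,t)$ or $(t,1)$, in local coordinates.

On these intervals, the scaled inverse inequality gives $\|\xi(1-\xi)g'\|\le C_k\|g\|$ for $g\in\mathcal P^{k+1}$, uniformly in $t$. Consequently,
$$\|\mathsf Xc\|\le C_k\|c\|,\qquad\|(\mathsf Xc)'\|\le C_k(\|c\|+\|c'\|)$$
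there. In the third variable we use only that $\mathsf X$ is a first-order differential operator. With cellwise derivatives, this gives
$$\|\nabla M_\tau w_{\sigma\tau}\|_{T\cap\Omega}\le C_k\sum_{i=0}^2h^{i-1}\|\nabla^iw_{\sigma\tau}\|_{T\cap\Omega}.\tag{4.11}$$

*Step 4: the integration gains one derivative.* Let $\mathcal Mf$ be the Hardy–Littlewood maximal function of $1_\Omega|f|$. We claim that, for available $\sigma$,
$$|\nabla v_\sigma(x)|\le C_k\,\mathcal Mf(x)\qquad\text{for almost every }x\in T\cap\Omega .\tag{4.12}$$
As in the proof of Lemma 4, $f(x-t\sigma)=0$ for $\zeta\le t\le\zeta'$. Therefore
$$v_\sigma(x)=\int_0^\zeta\iota_\sigma f(x-t\sigma)\,dt .$$
The derivative in direction $\sigma$ is $\iota_\sigma f(x)$. The other derivatives may be taken under the integral, because the ray stays in one column of cells.

Suppose that the ray $\{x-t\sigma:t>0\}$ meets a cell $T'$ for $a<t<a+\lambda$, where $a<\zeta$. Either $a=0$ or $\lambda\ge h/\kappa$, so $a\lesssim\lambda$. By (2.1), the ball of radius $c\lambda/2$ around the midpoint of this piece lies in $\Omega$.

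Its intersection with $T'$ contains a cube $R\subset B(x,C\lambda)$ with side length $\gtrsim\lambda$. Scaling and norm equivalence for the polynomial $f|_{T'}$ give
$$\int_a^{a+\lambda}|\nabla f(x-t\sigma)|\,dt\le\frac{C_k}{|R|}\int_R|f|\le C_k\,\mathcal Mf(x).$$
Only boundedly many cells $T'$ occur, which proves (4.12).

Finally, $\nabla w_{\sigma\tau}=v_\sigma-v_\tau$. Combining (4.10)–(4.12) with the $L^2$ bound for the maximal function yields $\|v\|\le C_kh\|f\|$. ∎

### 4.5. Proof of Theorem 2

*Step 1: a projection that commutes in the interior.* Let $Q$ be the $|||\cdot|||$-orthogonal projection of $H\Lambda^\ell$ onto $V_h^\ell$. Write $J$ and $b$ for $J_s$ and $b_s$ with $s=(1,\dots,1)$ and lag zero. Then $J$ maps $L^2_{\rm loc}$ forms into the spline complex. By density it commutes with $\mathrm d$ on $H\Lambda^\ell$, at points of $\Omega_{c_0h}$.

Define
$$Fu=J(u-Qu)+b(Q\mathrm du-\mathrm dQu)\in V^\ell,$$
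where the first argument is extended by zero and the second as a spline. On $\Omega_{c_0h}$ the result does not depend on these extensions, and (4.5) gives
$$(Q+F)u=Ju+\mathrm dbQu+bQ\mathrm du .$$
Hence $\mathrm d(Q+F)u=(Q+F)\mathrm du$ on $\Omega_{c_0h}$.

By (4.4), $\|Fu\|_{\Omega_{c_0h}}\lesssim|||u|||$. Since $\mathrm dFu=F\mathrm du+Q\mathrm du-\mathrm dQu$ there, also $h\|\mathrm dFu\|_{\Omega_{c_0h}}\lesssim|||u|||$.

Let $M_0=\sum_{x_\mu\in\Omega_{3c_0h}}\Theta_\mu$. This operator uses only values in $\Omega_{2c_0h}$ and is the identity on $\Omega_\delta$. Set
$$P=Q+M_0F.$$
Lemma 3 gives $|||Pu|||\lesssim|||u|||$, and $P$ is the identity on $V_h^\ell$.

The defect $D=\mathrm dP-P\mathrm d$ therefore vanishes on $V_h^\ell$. It takes values in $W^{\ell+1}$ and satisfies
$$h\|Du\|\lesssim|||u|||,\qquad\mathrm dD+D\mathrm d=0.$$

*Step 2: correction in the boundary layer.* In cases (a) and (c), (E$_\ell$) holds for all $\ell$. Define $H:W^\ell\to W^{\ell-1}$ by projecting $L^2$-orthogonally onto the closed forms in $W^\ell$, and then taking the potential of least norm in $W^{\ell-1}$. Then
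$$\mathrm dH+H\mathrm d=I\quad\text{on }W^\ell,\qquad\|Hw\|\le Ch\|w\|,$$
with $C_k$ in case (c).

Put $\pi=P-HD$. This is a projection onto $V_h^\ell$, and
$$\mathrm d\pi-\pi\mathrm d=D-(\mathrm dH+H\mathrm d)D=0.$$
It satisfies $\|\pi u\|\le C|||u|||$, and therefore $\|\mathrm d\pi u\|=\|\pi\mathrm du\|\le C\|\mathrm du\|$.

In case (b), take $\pi^n=P$ and $\pi^{n-1}=P-HD$. This uses $H$ only on $W^n$, where $\mathrm dH=I$ by (E$_n$). ∎

## 5. A-priori error analysis

The arguments in this section follow the body-fitted theory [2, 10]. In case (c) of Theorem 2, the constants and mesh thresholds may depend on $k$.

### 5.1. Cohomology and Poincaré inequalities

**Corollary 7.** *In cases (a) and (c), for small $h$, the inclusions $V_h^\ell\subset H\Lambda^\ell$ induce isomorphisms in cohomology. Every $v_h\in V_h^\ell$ orthogonal to the closed forms in $V_h^\ell$ satisfies $\|v_h\|\lesssim\|\mathrm dv_h\|$.*

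*Proof.* Take $u\in X$ with $\mathrm du=\mathrm dv_h$. Then $\mathrm d\pi u=\mathrm dv_h$, so $\|v_h\|\le\|\pi u\|\lesssim\|\mathrm dv_h\|$.

The map induced by $\pi$ in cohomology is a left inverse of the one induced by inclusion. It remains to show that it is injective. If $z$ is harmonic and $\pi z$ is exact, then (2.2), (2.3) and (3.1) give
$$\|z\|^2=(z,z-\pi z)\lesssim h^\theta\|z\|^2.$$
Thus $z=0$ for small $h$. ∎

The projections are also uniformly bounded in the unscaled graph norm. This is the hypothesis under which the mixed Galerkin method for the Hodge Laplacian is proved stable in [2, Section 3]. The quasi-optimal estimates given there, with their usual term for harmonic forms, therefore hold for the restricted complex.

### 5.2. The restricted mixed method

Identify $\Sigma_h=V_h^{n-1}$ with vector fields and $Q_h=V_h^n$ with functions. Let $u=\nabla p$ and $\operatorname{div}u=-f$ in $\Omega$, with $p=p_D$ on $\Gamma$, where $f\in L^2(\Omega)$ and $p_D\in H^{1/2}(\Gamma)$.

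The restricted method seeks $(u_h,p_h)\in\Sigma_h\times Q_h$ such that
$$(u_h,v_h)+(\operatorname{div}v_h,p_h)=\langle v_h\cdot\nu,p_D\rangle,\qquad(\operatorname{div}u_h,q_h)=-(f,q_h)\tag{R}$$
for all $(v_h,q_h)\in\Sigma_h\times Q_h$. Let $\Pi$ be the $L^2(\Omega)$ projection onto $Q_h$.

**Theorem 8.** *In cases (a) and (b), for small $h$,*
$$\sup_{0\neq v_h\in\Sigma_h}\frac{(\operatorname{div}v_h,q_h)}{\|v_h\|_{H(\operatorname{div};\Omega)}}\gtrsim\|q_h\|\qquad\text{for all }q_h\in Q_h.$$
*Problem (R) has a unique solution. It satisfies $\operatorname{div}u_h=-\Pi f$ and*
$$\|u-u_h\|+\|\Pi p-p_h\|\lesssim\inf_{v_h\in\Sigma_h}\big(\|u-v_h\|+h\|\operatorname{div}(u-v_h)\|\big).\tag{5.1}$$
*The constants are independent of $h$, $k$ and the cut position.*

*Proof.* Let $z\in H_0^1(\Omega)$ solve $\Delta z=q_h$. Then $v_h=\pi\nabla z$ has divergence $q_h$ and norm $\lesssim\|q_h\|$. This proves the inf-sup condition. Together with $\operatorname{div}\Sigma_h=Q_h$, it gives unique solvability and the divergence identity.

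The error equation is
$$(u-u_h,v_h)+(\operatorname{div}v_h,\Pi p-p_h)=0.$$
It gives $\|\Pi p-p_h\|\lesssim\|u-u_h\|$. It also gives $\|u-u_h\|\le\|u-v_h\|$ whenever $\operatorname{div}v_h=\Pi\operatorname{div}u$.

Let $g=(I-\Pi)\operatorname{div}u$, and let $\varphi\in H_0^1(\Omega)$ solve $\Delta\varphi=g$. By (2.3),
$$\|\nabla\varphi\|^2=-(g,\varphi-\Pi\varphi)\lesssim h\|g\|\,\|\nabla\varphi\|.$$
The field $v_h=\pi(u-\nabla\varphi)$ has divergence $\Pi\operatorname{div}u$, and
$$\|u-v_h\|\lesssim\|u-\pi u\|+h\|g\|.$$
Since $\|g\|\le\|\operatorname{div}(u-\pi u)\|$, estimate (3.1) finishes the proof. ∎

In particular, $\|u-u_h\|+\|p-p_h\|=O(h^{k+1})$ for $p\in H^{k+2}(\Omega)$. No extension of $f$ and no post-processing is involved. For fitted meshes, flux estimates of the form (5.1) are given in [14].

### 5.3. The Maxwell eigenvalue problem

For $0\le\ell<n$, consider the eigenvalue problem
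$$(\mathrm du,\mathrm dv)=\lambda(u,v)\qquad\text{for all }v\in H\Lambda^\ell,$$
and its Galerkin approximation in $V_h^\ell$. For $n=3$ and $\ell=1$, this is the magnetic-field formulation of Maxwell's equations in a perfectly conducting cavity.

List the positive eigenvalues $\lambda_j$ and $\lambda_{j,h}$ in increasing order with multiplicity. Set $1/\lambda_{j,h}=0$ once the discrete list ends.

Let $X_h$ be the $L^2$-orthogonal complement of the closed forms in $V_h^\ell$. Equip $X$ and $X_h$ with the inner product $(\mathrm d\cdot,\mathrm d\cdot)$, and let $i$ and $i_h$ be their inclusions into $L^2(\Omega)$. The solution operators $G=ii^*$ and $G_h=i_hi_h^*$ have the nonzero eigenvalues $1/\lambda_j$ and $1/\lambda_{j,h}$.

**Theorem 9.** *In cases (a) and (c), for small $h$,*
$$\|G-G_h\|_{L^2\to L^2}\lesssim h^\theta,\qquad\sup_{j\ge1}\Big|\frac1{\lambda_j}-\frac1{\lambda_{j,h}}\Big|\lesssim h^{2\theta}.$$
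*In particular, eigenvalues and eigenspaces converge with the correct multiplicities, and there are no spurious modes.*

*Proof.* For $u_h\in X_h$, let $Ru_h=u\in X$ be determined by $\mathrm du=\mathrm du_h$. The map $R$ is an isometry. The discrete form $u_h-\pi u$ is closed, and hence orthogonal to both $u_h$ and $u$. By (2.2), (2.3) and (3.1),
$$\|u_h-u\|\le\|\pi u-u\|\lesssim h^\theta\|\mathrm du_h\|.$$
Thus $Y=i_h-iR$ has norm $\lesssim h^\theta$. Its range consists of closed forms, so $i^*Y=0$ and
$$i_h^*i_h=(iR)^*(iR)+Y^*Y.\tag{5.2}$$

For $g\in L^2(\Omega)$, the closed form $y=\mathrm di^*g$ satisfies $|(y,\mathrm dv)|\le\|g\|\|v\|$ for all $v\in H\Lambda^\ell$. So (2.2) gives $\|y\|_{H^\theta}\lesssim\|g\|$.

Now $\pi y\in\mathrm dX_h$, and $RR^*$ is the orthogonal projection of $X$ onto $RX_h$. Therefore
$$\|(I-RR^*)i^*g\|_X\le\|y-\pi y\|\lesssim h^\theta\|g\|,$$
and consequently
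$$\|G-(iR)(iR)^*\|=\|(I-RR^*)i^*\|^2\lesssim h^{2\theta}.\tag{5.3}$$

The first claim follows from (5.3) and $i_h=iR+Y$. For the second, recall that $AA^*$ and $A^*A$ have the same nonzero eigenvalues, and apply Weyl's perturbation inequality to (5.2) and (5.3). ∎

## 6. Counterexamples

Let $n=2$, and restrict the Raviart–Thomas pair of degree $k$ on a shape-regular, quasi-uniform triangular or Cartesian mesh to $\Omega$. Put
$$\beta_h=\inf_{q_h\ne0}\ \sup_{v_h\ne0}\frac{(\operatorname{div}v_h,q_h)}{\|v_h\|\,\|q_h\|}.$$
This is an upper bound for the inf-sup constant in Theorem 8. Since the divergence is surjective, $\beta_h^2$ is the smallest positive eigenvalue of $(\operatorname{div}u_h,\operatorname{div}v_h)=\lambda(u_h,v_h)$. After rotating the vector fields, it is the smallest positive Maxwell eigenvalue of the corresponding edge elements.

**Lemma 10.** *Suppose that an element $T$ meets $\Omega$, and that each of its edge neighbors contains a disc of radius $\gtrsim h$ lying in $\Omega$. Then $\beta_h\le C_kh^{-2}|T\cap\Omega|^{1/2}$.*

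*Proof.* Let $q_h$ be supported in $T$, with $(q_h,q)_{T\cap\Omega}=\int_Tq$ for every $q$ in the local scalar space. Taking $q=1$ gives $\|q_h\|\ge|T|\,|T\cap\Omega|^{-1/2}$.

On the other hand,
$$(\operatorname{div}v_h,q_h)=\int_T\operatorname{div}v_h=\int_{\partial T}v_h\cdot\nu_T .$$
By normal continuity, these fluxes can be evaluated from the neighbors. Polynomial norm equivalence on their discs bounds the right-hand side by $C_k\|v_h\|$. ∎

**Theorem 11.** *In each of the following settings, for every $k$ and every small $h$, the infimum of $\beta_h$ over translations of the mesh is zero.*

1. *$\Gamma$ contains a straight segment, and the mesh belongs to a suitable shape-regular, quasi-uniform family of triangulations. The domain may be smooth and convex.*
2. *The grid is uniform and Cartesian, and near one boundary point $\Omega$ is a translate of the complement of the sector $\{x_1/2\le x_2\le2x_1\}$.*

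*Proof.* We translate the domain instead of the mesh. Let $\varepsilon>0$ be small.

In the first setting, let $T$ have vertices $(0,-4h)$ and $(\pm2h,0)$. Let its three neighbors have the additional vertices $(\pm6h,h)$ and $(0,3h)$. Complete these triangles to a periodic triangulation that scales with $h$.

Position $\Omega$ so that it coincides near these triangles with $\{x_2>-\varepsilon h\}$. Then $0<|T\cap\Omega|\le4\varepsilon h^2$. Every neighbor has a vertex at height at least $h$, so Lemma 10 applies uniformly in $\varepsilon$.

In the second setting, take $T=(0,h)^2$ and place the apex of the sector at $-(1-\varepsilon)(h,h)$. Then $T\cap\Omega$ consists of two triangles at the corners $(h,0)$ and $(0,h)$, of total area $\varepsilon^2h^2/2$.

The right and lower neighbors contain discs of radius $\gtrsim h$ below the line $x_2=(x_1-h)/2$, and these discs lie in $\Omega$. The other two neighbors are symmetric. Lemma 10 applies again.

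In both settings, let $\varepsilon\to0$. ∎

The first example confirms the instability asserted in [18] for simplicial meshes. The second shows that Lipschitz regularity alone is insufficient in Theorem 2.

**Remark 2.** For $C^1$ boundaries with twisted segments, we do not know whether Theorem 2(c) holds uniformly in $k$, or for $r>0$. Convex corners that violate Assumption 1 are covered neither by Theorem 2 nor by the counterexamples. The dependence of the constants on $\Omega$ in Proposition 5 is not explicit.

## Appendix A. Proof of Lemma 1

We begin with two consequences of (2.1). If two signed coordinate vectors on different axes are outward at $z$, then so is their sum. Also, $e_j$ and $-e_j$ cannot both be outward at $z$: the ball condition for $e_j$ gives $z-te_j\in\Omega$, and monotonicity for $-e_j$ would then give $z\in\Omega$.

Let $Z\subset\Gamma$ be nonempty and compact.

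*Cases 1–3.* Among all pairs $(z,s)$ with $z\in Z\cap\Gamma_s$, choose one for which the number $q$ of nonzero entries of $s$ is largest.

If $q=n$, the component in Assumption 2 is $\{z\}$. If $q=1$, the relatively open sets $Z\cap\Gamma_{\pm e_j}$ cover $Z$ and are pairwise disjoint. Every connected subset of $Z$ then lies in one of them. This settles $n=2$.

If $n=3$ and $q=2$, the component is either $\{z\}$ or a segment parallel to the vector $e_j$ spanning $L_s$. In case 2 it cannot be a segment.

In case 3, such a segment would contain a subsegment of $\Gamma_s$ lying in an open face or an open edge. Near its points, $\Omega$ is invariant under small translations in direction $e_j$. Then $s+e_j$ is outward there, contradicting the maximality of $q$.

*Case 4.* Call $z$ a *pole* if $\nu(z)$ is a signed coordinate vector. If $Z$ contains a point where no component of $\nu$ vanishes, take the sign vector of $\nu$ there.

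Otherwise, at each non-pole $z\in Z$ exactly one component $\nu_j$ vanishes. It vanishes on the whole connected component of $z$ in $Z\cap(z+\mathbb Re_j)$. If this set contains no pole, the other two components of $\nu$ keep their signs on it, and we are done.

In the remaining case, every point of $Z$ lies on an axis-parallel segment in $Z$, possibly of length zero, that contains a pole. For $\sigma=\pm e_i$, let $A_\sigma$ be the union of those segments that contain a point with $\nu=\sigma$. The sets $A_\sigma$ cover $Z$. They are compact, as one sees by passing to limits of segments.

We have $\sigma\cdot\nu>0$ on $A_\sigma$, since a zero would make one of its segments twisted. Hence $A_\sigma\subset\Gamma_\sigma$.

Suppose that $z\in A_\sigma\cap A_\tau$ with $\sigma\ne\tau$. Then $\sigma\cdot\nu(z)>0$ and $\tau\cdot\nu(z)>0$, so $\sigma$ and $\tau$ belong to different axes. Both segments through $z$ must be parallel to the third axis, and their union is twisted.

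The compact sets $A_\sigma$ are therefore disjoint, and every connected subset of $Z$ lies in one of them. ∎

## Appendix B. Construction of the truncations

We construct the operators $E_m$ that satisfy (4.2).

*The case $k<2r$.* In the B-spline expansion of $c$, keep exactly those B-splines that are nonzero somewhere to the left of $t_m$. Those among them that reach beyond $t_m$ are nonzero on $I_{m-1}$ and vanish beyond $t_{m+r+1}$. Their coefficients are determined by $c|_{I_{m-1}}$. Since $k$ is bounded in terms of $r$, (4.2) follows from scaling and compactness of the admissible local knot configurations.

*The case $k\ge2r$.* We set $E_mc=0$ beyond $t_{m+1}$ and define it on $I_m$ as follows. Start with the Hestenes reflection [16]
$$\tilde c(t_m+x)=\sum_{i=1}^{r+1}a_i\,c\Big(t_m-\frac{x}{i\kappa}\Big),\qquad\text{where}\quad\sum_{i=1}^{r+1}a_i\Big(-\frac1{i\kappa}\Big)^j=1\quad(0\le j\le r).$$
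This polynomial of degree at most $k+1$ uses only $c|_{I_{m-1}}$. It has the same derivatives as $c$ at $t_m$ up to order $r$.

Multiply it by the Hermite polynomial $\omega$ of degree $2r+1$ for which $\omega-1$ has a zero of order $r+1$ at $t_m$, and $\omega$ has one at $t_{m+1}$. The product has the required endpoint derivatives and satisfies (4.2), but its degree may be as large as $k+2r+2$.

It remains to lower the degree $2r+1$ times. After scaling to $(-1,1)$, we need, for $N\ge2r+2$, a linear map $\mathcal P^N\to\mathcal P^{N-1}$ that preserves endpoint derivatives up to order $r$. It must be bounded in $L^2$ and in the $H^1$ seminorm, independently of $N$.

Let $\mathsf L_j$ be the Legendre polynomials, and let $\Phi_N$ be the $(r+1)$-fold integral of $\mathsf L_{N-r-1}$ from $-1$. Since $N-r-1>r$, orthogonality shows that $\Phi_N$ has zeros of order $r+1$ at both endpoints. Recall from [17] that
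$$(2j+1)\int_{-1}^x\mathsf L_j=\mathsf L_{j+1}(x)-\mathsf L_{j-1}(x)\quad(j\ge1),\qquad\|\mathsf L_j\|_{(-1,1)}^2=\frac2{2j+1}.$$
Thus $\Phi_N$ is a combination of $\mathsf L_N,\mathsf L_{N-2},\dots,\mathsf L_{N-2r-2}$ with coefficients of size $O(N^{-r-1})$, and the first coefficient is $\gtrsim N^{-r-1}$. The norm of $\Phi_N$ is therefore bounded by a constant times the norm of its highest Legendre component. The same argument applies to $\Phi_N'$.

Map $q\in\mathcal P^N$ to $q-a\Phi_N$, with $a$ chosen to cancel the leading coefficient. Then $a\Phi_N$ and $q$ have the same $\mathsf L_N$ component, and $a\Phi_N'$ and $q'$ have the same $\mathsf L_{N-1}$ component. Hence
$$\|a\Phi_N\|_{(-1,1)}\lesssim\|q\|_{(-1,1)},\qquad\|a\Phi_N'\|_{(-1,1)}\lesssim\|q'\|_{(-1,1)},$$
which proves (4.2). ∎
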